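\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[linktocpage]{hyperref}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{rem}[df]{Remark}
\newtheorem{conj}[df]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\partial_z\partial_{\bar z}}
\DeclareMathOperator{\tr}{tr}

\title{Complete harmonic metrics in the Hitchin section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be a Riemann surface and $q=(q_2,\dots,q_n)$ be any tuple of holomorphic differentials. To a real harmonic metric $H$ on the corresponding Higgs bundle in the Hitchin section we attach a conformal metric $\delta_H^2|dz|^2$, which measures how far the Higgs field is from degenerating. We show that this metric is complete for at most one $H$. Such an $H$ exists for every $q$ if $\Sigma$ is hyperbolic, and for every generically regular semisimple $q$ on $\C$ and $\C^*$. This gives the ``best'' harmonic metric asked for by Li and Mochizuki, with no growth or symmetry assumption on $q$. We also show that their weak domination condition does not imply uniqueness for any $n\geq 3$.
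\end{abstract}

\maketitle

\section{Introduction}
We look for a canonical solution of the Hitchin equation on an arbitrary Riemann surface $\Sigma$. A tuple $q=(q_2,\dots,q_n)$, $q_j\in H^0(\Sigma,K^j)$, defines a Higgs bundle $(E,\phi(q))$ in the Hitchin section. The bundle
$$E=K^{\frac{n-1}{2}}\oplus K^{\frac{n-3}{2}}\oplus\cdots\oplus K^{\frac{1-n}{2}}$$
carries a symmetric pairing $C$, and a Hermitian metric compatible with $C$ is called real. A real harmonic metric gives an equivariant harmonic map from $\widetilde\Sigma$ to $SL(n,\R)/SO(n)$. On a closed surface of genus at least two there is exactly one such metric, and the holonomies fill the Hitchin component \cite{Hitchin}. On an open surface there are usually many.

Li and Mochizuki asked whether there is a notion of ``best'' real harmonic metric which exists and is unique \cite[Question 1.1(2)]{LM3}. They proposed a candidate when $\Sigma$ is hyperbolic. Let $F_k$ be the sum of the first $k$ summands of $E$, and let $\widetilde H$ be the Fuchsian metric induced by the hyperbolic metric. A metric $H$ \emph{weakly dominates} $\widetilde H$ if $\det(H|_{F_k})\leq\det(\widetilde H|_{F_k})$ for all $k$. Q.~Li \cite{Li} had discovered these inequalities on closed surfaces. In \cite{LM3} a weakly dominating real harmonic metric is constructed for every $q$, and it is shown to be unique when $q$ is bounded in the hyperbolic norm. The second of the further questions there asks whether boundedness can be dropped.

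We use a different condition. Let $\m$ be the space of traceless complex symmetric $n\times n$ matrices, with $|A|^2=\tr(AA^*)$. Fix a local coordinate $z$ and a point, and choose a basis of the fibre which is orthonormal for both $H$ and $C$. Then $\phi/dz$ is a matrix $A\in\m$, and $dz^{\frac{n-1}{2}}$ is a vector $v\in\C^n$ satisfying
\begin{equation}\label{Zeq}
v^TA^jv=0\quad(0\leq j\leq n-2),\qquad v^TA^{n-1}v=1.
\end{equation}
When $A$ is perturbed, these equations determine $v$ locally as a holomorphic function of $A$. Let $\delta_H$ be the radius of the largest ball about $A$ in $\m$ to which this function extends. Then $\delta_H^2|dz|^2$ is a continuous conformal metric on $\Sigma$. We call $H$ \emph{complete} if this metric is complete.

Write the hyperbolic metric, when there is one, as $g_0=2\hat g_0|dz|^2$. Our main result is the following.

\begin{thm}\label{main}(Theorem \ref{Main})
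Let $\Sigma$ be a Riemann surface other than the sphere, $n\geq2$, and $q$ be arbitrary.
\begin{enumerate}
\item The Higgs bundle $(E,\phi(q))$ has at most one complete real harmonic metric.
\item If $\Sigma$ is hyperbolic, it has one. This metric weakly dominates $\widetilde H$ and satisfies
$$\delta_H^2\geq\tfrac12\hat g_0.$$
\item If $\Sigma$ is covered by $\C$ and $\phi(q)$ has $n$ distinct eigenvalues at some point, it has one.
\end{enumerate}
\end{thm}

\begin{rem}
For $n=2$ this is due to Wan \cite{Wan}, Wan and Au \cite{WanAu} and Q.~Li \cite{LiVortex}. For cyclic tuples $(0,\dots,0,q_n)$, Li and Mochizuki \cite{LM1} proved existence and uniqueness of a complete diagonal solution; see \cite[Remark 1.2]{LM3} and \cite{Miyatake} for later work on diagonal solutions. For bounded $q$ there is the result of \cite{LM3} recalled above. In all three cases Theorem \ref{main} selects the known solution (Remark \ref{known}). Under the hypothesis of (3), the existence of some real harmonic metric was proved in \cite{LM2}.
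\end{rem}

\begin{rem}
Some hypothesis is needed in (3), since there is no harmonic metric on $\C$ for $q=0$. If $\Sigma$ is covered by $\C$ and $\phi(q)$ has a multiple eigenvalue at every point, we prove uniqueness but do not decide existence.
\end{rem}

Weak domination cannot replace completeness, so the second question has a negative answer.

\begin{thm}\label{second}(Theorem \ref{Second})
For every $n\geq3$ there is a tuple $q$ on the unit disk for which $(E,\phi(q))$ has uncountably many real harmonic metrics weakly dominating $\widetilde H$.
\end{thm}

The weak domination estimate, which we also use for compactness, comes from \cite{Li}. There $E$ is split orthogonally along the filtration $F_k$, and the first $k$ diagonal entries of the Hitchin equation are added. All unknown off-diagonal terms then have the same sign. The only term of the opposite sign is $s_k^2$, where $s_k$ is the norm of the map $F_k/F_{k-1}\to F_{k+1}/F_k\otimes K$ induced by $\phi$. The maximum principle is then applied to the worst $k$.

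For unbounded $q$ one filtration is not enough. The eigenvalues separate into clusters of very different sizes, and one cluster can degenerate while the others keep $\det(H|_{F_k})$ small. One can regard $s_k$ as the size of a perturbation of $\phi$ which makes $F_k$ invariant, whereas $\delta_H$ measures the worst degeneration in every direction at once. The signs in its differential inequality resemble those found in \cite{Li}. The derivative terms have the right sign by Oka's theorem on the boundary distance of a Stein domain. The algebraic terms have the right sign, except for one of size $\delta_H^2$, because the nearest degeneration satisfies a first order condition. The result is the scalar inequality
$$\dd\log\delta_H^2\leq2\delta_H^2,$$
whose constant depends on neither $q$ nor $n$. No analysis of the clusters is needed.

As a first consequence, the complete solution is approximated by those of subdomains at a rate independent of $q$.

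\begin{cor}\label{exhaust}
Let $\Sigma$ be hyperbolic and $H$ be the complete real harmonic metric for $q$.
\begin{enumerate}
\item Let $U\subset\Sigma$ be a domain containing the hyperbolic ball of radius $R\geq2$ about $x$, and let $H_U$ be the complete real harmonic metric for $q|_U$. Then
$$0\leq\tr(H^{-1}H_U)(x)-n\leq C_ne^{-a_nR},$$
where $C_n,a_n>0$ depend only on $n$.
\item The map $q\mapsto H$ is continuous from the topology of locally uniform convergence to the $C^\infty_{loc}$ topology.
\end{enumerate}
\end{cor}

The lower bound also gives information on closed surfaces. The inequalities of \cite{Li} bound weighted products of the $s_k$ from below. We bound each factor.

\begin{cor}\label{closed}
Let $\rho$ be a Hitchin representation into $PSL(n,\R)$ and $g_0$ be any hyperbolic metric on the closed surface. At every point, and with respect to the harmonic metric, $\phi/dz$ has distance at least $(\hat g_0/2)^{1/2}$ from every matrix in $\m$ without a cyclic vector. Moreover $s_k^2\geq\frac14\hat g_0$ for $1\leq k\leq n-1$.
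\end{cor}

\subsection*{Organization of the paper}
Section \ref{pre} fixes notation and lists the analytic facts we use. In Section \ref{delta} we recall the inequality of \cite{Li}, construct $\delta_H$, and derive its differential inequality from the Hitchin equation. Section \ref{proof} proves Theorem \ref{main} and its corollaries, and Section \ref{example} proves Theorem \ref{second}. Section \ref{question} collects open questions.

\section{Preliminaries}\label{pre}

\subsection{Higgs bundles in the Hitchin section}
Fix a square root of $K$. In a local coordinate $z$, put $e_l=dz^{\frac{n+1-2l}{2}}$, $q_j=\hat q_jdz^j$ and $r_l=\frac{l(n-l)}{2}$. The Higgs field is $\phi(q)=\hat\phi\,dz$, where
$$\hat\phi\,e_l=e_{l+1}+\sum_{j=2}^{l}r_{l-j+1}\cdots r_{l-1}\,\hat q_j\,e_{l-j+1},\qquad e_{n+1}=0.$$
It is traceless and symmetric for the pairing $C(e_i,e_j)=\delta_{i+j,n+1}$. The vectors $e_1,\hat\phi e_1,\dots,\hat\phi^{k-1}e_1$ span $F_k$, and
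$$C(e_1,\hat\phi^je_1)=0\quad(j\leq n-2),\qquad C(e_1,\hat\phi^{n-1}e_1)=1.$$
The normalization of the $q_j$ plays no role: these relations and the characteristic polynomial determine $(E,\phi,C,F_\bullet)$ up to isomorphism.

A Hermitian metric $H$ is \emph{real} if each fibre has a basis which is orthonormal for both $H$ and $C$. Equivalently, in a $C$-orthonormal frame the Gram matrix of $H$ is $e^Y$ with $Y$ Hermitian and antisymmetric. In particular $\det H=1$. The metric is \emph{harmonic} if $F^{\nabla^H}+[\phi,\phi^{*_H}]=0$.

The hyperbolic metric satisfies $\dd\log\hat g_0=\hat g_0$. The Fuchsian metric $\widetilde H$ is the real diagonal metric with $|e_{l+1}|^2=r_l\,\hat g_0\,|e_l|^2$. It is harmonic for $q=0$.

\subsection{Facts about harmonic metrics}
We use four known results.

\smallskip
(A) \emph{Dirichlet problem.} On a compact domain with smooth nonempty boundary, every smooth metric on the boundary extends to a unique harmonic metric \cite{Donaldson}, \cite[\S2.1]{LM3}. If the boundary values are real, then so is the solution, because its dual under $C$ solves the same problem.

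\smallskip
(B) \emph{Simpson's inequality.} If $H_1,H_2$ are harmonic and $S=H_1^{-1}H_2$, then
$$\dd\tr S\geq\big|[\hat\phi,S]S^{-1/2}\big|^2_{H_1}.$$
See \cite[Lemma 3.1]{Simpson88} and \cite[\S2.3]{LM3}. In particular $\tr S$ is subharmonic.

\smallskip
(C) \emph{Simpson's main estimate.} For a harmonic metric on a disk, $|\hat\phi|_H$ is bounded on a smaller concentric disk in terms of $n$, the two radii, and a bound for the eigenvalues of $\hat\phi$ \cite[Lemma 2.7]{Simpson92}, \cite[Proposition 2.1]{Mochizuki}.

\smallskip
(D) \emph{Compactness.} Let $q^{(j)}\to q$ locally uniformly, and let $H_j$ be real harmonic metrics for $q^{(j)}$, defined on an exhaustion and locally uniformly bounded. Then a subsequence converges in $C^\infty_{loc}$ to a real harmonic metric for $q$. These are the interior estimates of \cite[\S2.2]{LM3}, whose constants depend on the Higgs field only through local bounds.

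\section{The distance to degeneration}\label{delta}
We first recall the estimate for the filtration $F_k$. We then study the boundary distance of the variety defined by \eqref{Zeq}, and finally combine it with the Hitchin equation.

\subsection{The orthogonal splitting}
Let $H$ be a real harmonic metric, and let $L_k$ be the orthogonal complement of $F_{k-1}$ in $F_k$. Put
$$D_k=|e_1\wedge\cdots\wedge e_k|_H^2,\qquad D_0=D_n=1,\qquad s_k^2=\frac{D_{k-1}D_{k+1}}{D_k^2}.$$
In the splitting $E=\bigoplus L_k$, the operator $\bar\partial_E$ is upper triangular, with entries $\beta_{lj}$ above the diagonal. The matrix $\hat\phi=(a_{lj})$ vanishes below the subdiagonal, and $|a_{k+1,k}|=s_k$. The observation of \cite[\S4]{Li} is that the first $k$ diagonal entries of the Hitchin equation add up to
\begin{equation}\label{sum}
\dd\log D_k=\sum_{l\leq k<j}\big(|\beta_{lj}|^2+|a_{lj}|^2\big)-s_k^2\ \geq\ -s_k^2 .
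\end{equation}
The next lemma is the maximum principle of \cite{Li}, in the form with boundary used in \cite{LM3}.

\begin{lem}\label{dom}
Let $\Sigma$ be hyperbolic, and let $H$ be a real harmonic metric on a compact domain $U\subset\Sigma$. If $H$ weakly dominates $\widetilde H$ on $\partial U$, then it does so on $U$.
\end{lem}
\begin{proof}
By \eqref{sum}, the functions $w_k=\log(D_k(H)/D_k(\widetilde H))$ satisfy $w_0=w_n=0$ and
$$\dd w_k\geq r_k\hat g_0\big(1-e^{w_{k-1}+w_{k+1}-2w_k}\big).$$
Suppose that the maximum over all $k$ and all points is positive, and take the largest $k$ which attains it. It is attained at an interior point. There the exponent is negative, so $\dd w_k>0$, which is impossible.
\end{proof}

\begin{lem}\label{compact}
The boundedness assumption in (D) holds if every $H_j$ weakly dominates $\widetilde H$.
\end{lem}
\begin{proof}
The norm of $e_1$ is locally bounded by weak domination, and the norm of $\hat\phi$ is locally bounded by (C). So the frame $e_1,\hat\phi e_1,\dots,\hat\phi^{n-1}e_1$ has locally bounded norms. It differs from $e_1,\dots,e_n$ by a locally bounded unipotent matrix.
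\end{proof}

\subsection{A Stein domain over the symmetric matrices}
Let $Z\subset\m\times\C^n$ be the set of solutions $(A,v)$ of \eqref{Zeq}. The matrix $(v^TA^{i+j}v)_{0\leq i,j<n}$ is anti-triangular with ones on the antidiagonal. Hence $v,Av,\dots,A^{n-1}v$ is a basis. Up to a factor $2$, these vectors are the differentials of the equations with respect to $v$. So $Z$ is a closed complex submanifold of a vector space, hence Stein, and the projection $Z\to\m$ is a local biholomorphism.

\begin{df}
For $\zeta=(A,v)\in Z$, let $\delta(\zeta)$ be the supremum of those $r$ for which $Z\to\m$ has a holomorphic section through $\zeta$ over the ball $B(A,r)$.
\end{df}

The group $O(n,\C)$ acts on $Z$ by $g\zeta=(gAg^{-1},gv)$. The function $\delta$ is positive and has the following properties.

\smallskip
(i) It is invariant under $O(n,\R)$, and $\delta(\lambda A,\lambda^{-\frac{n-1}{2}}v)=|\lambda|\,\delta(A,v)$ for $\lambda\in\C^*$.

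(ii) If $\psi\in\m$ has no cyclic vector, then $\delta(A,v)\leq|A-\psi|$. In particular $\delta$ is finite.

(iii) It is locally Lipschitz, and $-\log\delta$ is plurisubharmonic on $Z$.

\smallskip\noindent
Properties (i) and (ii) and the Lipschitz bound follow from the definition. The last assertion is Oka's theorem: if a Stein manifold is spread over $\C^N$ by a local biholomorphism, then minus the logarithm of the Euclidean boundary distance is plurisubharmonic \cite[\S5.4]{Hormander}, \cite[Chapter 2]{JP}.

For a real metric $H$, let $\zeta\in Z$ represent $(\hat\phi,e_1)$ in a basis orthonormal for $H$ and $C$, and put $\delta_H=\delta(\zeta)$. By (i), $\delta_H^2|dz|^2$ depends on neither the basis nor the coordinate.

\begin{lem}\label{simple}
For every real metric and $1\leq k\leq n-1$ we have $\delta_H^2\leq2s_k^2$. If $n=2$, then $\delta_H=s_1$.
\end{lem}
\begin{proof}
The $C$-orthogonal of $F_k$ is $F_{n-k}$, and $H$ is real. Hence $C$ pairs $L_l$ only with $L_{n+1-l}$, and transposition exchanges the entries $a_{k+1,k}$ and $a_{n-k+1,n-k}$. Multiply these two entries by $t\in[0,1]$, or the single entry if $2k=n$. This gives $A_t\in\m$ with $|A-A_0|^2\leq2s_k^2$. For $t>0$ the pair $(A_t,t^{-1}v)$ lies in $Z$, with $t^{-1/2}$ in place of $t^{-1}$ if $2k=n$. This lift is unbounded as $t\to0$, so $A_0\notin B(A,\delta_H)$.

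If $n=2$, the two off-diagonal entries are orthonormal coordinates on $\m$, and $v$ is a constant vector times $a_{21}^{-1/2}$. So $\delta_H=|a_{21}|$.
\end{proof}

The next lemma takes the place of the choice of the worst $k$.

\begin{lem}\label{nearest}
Let $\zeta=(A,v)\in Z$ and $\delta=\delta(\zeta)$. There is $\nu\in\m$ with $|\nu|=1$ such that
\begin{enumerate}
\item $\delta(g\zeta)\leq\delta\,|g\nu g^{-1}|$ for all $g\in O(n,\C)$;
\item $[A,\nu^*]=\delta\,[\nu,\nu^*]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $y\mapsto(y,v(y))$ be the section through $\zeta$ over $B=B(A,\delta)$. Call $\psi\in\partial B$ regular if $v(\cdot)$ extends holomorphically to the union of $B$ with a ball about $\psi$. If two balls centred on $\partial B$ meet, their intersection is convex and meets $B$. So if all boundary points were regular, the extensions would glue to a section over a larger ball. Hence there is a point $\psi\in\partial B$ which is not regular. Put $\nu=(A-\psi)/\delta$.

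Suppose that (1) fails for some $g$. Then the ball $B'$ of radius $\delta(g\zeta)$ about $gAg^{-1}$ contains $g\psi g^{-1}$. Transporting its section by $g^{-1}$ gives a section through $\zeta$ over the convex open set $g^{-1}B'g$, which contains $\psi$. It agrees with the original section on the convex intersection with $B$. So $\psi$ is regular, a contradiction.

For (2), suppose that $\operatorname{Re}\langle[Y,\psi],\nu\rangle>0$ for some complex antisymmetric $Y$. Write $y_\tau=e^{\tau Y}ye^{-\tau Y}$. The function $|y_\tau-A|$ has negative derivative at $(y,\tau)=(\psi,0)$. Hence there are $t>0$ and a ball $N$ about $\psi$ such that, for all $y\in N$, this function decreases on $[0,t]$ and $y_t\in B$. For $y\in N\cap B$ the whole path $y_\tau$, $0\leq\tau\leq t$, lies in $B$, and uniqueness of lifts gives $v(y_\tau)=e^{\tau Y}v(y)$. So $y\mapsto e^{-tY}v(y_t)$ extends $v(\cdot)$ to $N$, a contradiction.

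Replacing $Y$ by its complex multiples, we get
$$0=\langle[Y,\psi],\nu\rangle=\tr\big(Y[\psi,\nu^*]\big)$$
for all antisymmetric $Y$. Since $[\psi,\nu^*]$ is antisymmetric, it vanishes. Now (2) follows from $A=\psi+\delta\nu$.
\end{proof}

\subsection{The Hitchin equation in terms of $\delta_H$}
For a function $u$, let $\mathcal M_ru(z_0)$ be its mean over the circle $|z-z_0|=r$. If $u$ is smooth, then $\mathcal M_ru-u=r^2\,\dd u+o(r^2)$.

\begin{prop}\label{curv}
Let $H$ be a real harmonic metric and $u=\log\delta_H^2$. At every point,
$$\limsup_{r\to0}\frac{\mathcal M_ru-u}{r^2}\leq2\delta_H^2.$$
\end{prop}
\begin{proof}
Take the point to be $z=0$.

\smallskip
Step 1: We choose a frame. Start with a holomorphic $C$-orthonormal frame which is $H$-orthonormal at $0$. The Gram matrix is $e^{Y}$, with $Y$ Hermitian and antisymmetric and $Y(0)=0$. Change the frame by $e^{-zY_1}$ and then by $e^{-z^2Y_2}$, for suitable antisymmetric $Y_1,Y_2$. This removes the terms in $z,\bar z,z^2,\bar z^2$, and leaves
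$$Y=|z|^2M+O(|z|^3).$$
In this frame $(\hat\phi,e_1)$ is a holomorphic map $\zeta(z)$ into $Z$. Write $\zeta(0)=(A,v)$. The Hitchin equation at $0$ reads
$$M=[A,A^*].$$

\smallskip
Step 2: We remove the derivative terms. We have $\delta_H(z)=\delta(e^{Y(z)/2}\zeta(z))$. Put $g_r=e^{r^2M/2}\in O(n,\C)$. Since $\delta$ is locally Lipschitz,
$$u(z)=\log\delta(g_r\zeta(z))^2+O(r^3)\qquad\text{on }|z|=r.$$
For fixed $r$ the map $z\mapsto g_r\zeta(z)$ is holomorphic. So (iii) gives
$$\mathcal M_ru(0)\leq\log\delta(g_r\zeta(0))^2+O(r^3).$$

\smallskip
Step 3: We sort the algebraic terms by sign. Let $\nu$ be given by Lemma \ref{nearest} at $\zeta(0)$. By part (1) of that lemma,
$$\mathcal M_ru(0)-u(0)\leq\log|g_r\nu g_r^{-1}|^2+O(r^3)=r^2\langle[M,\nu],\nu\rangle+O(r^3).$$
The adjoint of $\operatorname{ad}A$ is $\operatorname{ad}A^*$, so
\begin{equation}\label{sign}
\langle[M,\nu],\nu\rangle=|[A,\nu^*]|^2-|[A,\nu]|^2 .
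\end{equation}
This is the counterpart of \eqref{sum}. The term $|[A,\nu]|^2$ is unknown but has the favourable sign. By part (2) of Lemma \ref{nearest}, the other term is
$$\delta_H^2\,|[\nu,\nu^*]|^2=2\delta_H^2\big(|\nu\nu^*|^2-|\nu^2|^2\big)\leq2\delta_H^2. \qedhere$$
\end{proof}

\begin{lem}\label{min}
Let $H$ be a real harmonic metric on a compact domain $U$. Let $2\hat g|dz|^2$ be a metric of curvature $-1$ on $U$, and let $0<\kappa\leq1$. If $\delta_H^2\geq\frac\kappa2\hat g$ on $\partial U$, then the same holds on $U$.
\end{lem}
\begin{proof}
Otherwise $\log\delta_H^2-\log(\frac\kappa2\hat g)$ has a negative interior minimum. At that point Proposition \ref{curv} gives $\hat g=\dd\log\hat g\leq2\delta_H^2<\kappa\hat g$, which is impossible.
\end{proof}

\section{Proof of main theorem}\label{proof}
We begin by showing that two solutions satisfy a superlinear differential inequality whose coefficient is $\delta_{H_1}\delta_{H_2}$. It does not involve $q$. Put $\epsilon=\frac12\,4^{-n}$.

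\begin{lem}\label{two}
There is $c_n>0$ with the following property. If $H_1,H_2$ are real harmonic metrics on $(E,\phi(q))$, then $y=\tr(H_1^{-1}H_2)-n\geq0$ satisfies
$$\dd y\geq c_n\,\delta_{H_1}\delta_{H_2}\,\big(y+y^{1+\epsilon}\big).$$
\end{lem}
\begin{proof}
Work at one point, in a basis orthonormal for $H_1$ and $C$, and let $\zeta=(A,v)$ represent $(\hat\phi,e_1)$. Then $S=H_1^{-1}H_2=e^X$, where $X$ is Hermitian and antisymmetric. Its eigenvalues $x=x_1\geq\cdots\geq x_n$ satisfy $x_{n+1-i}=-x_i$. Therefore
$$0\leq y=\sum_i(\cosh x_i-1)\leq n(\cosh x-1).$$
If $x=0$ the claim follows from (B), so assume $x>0$.

\smallskip
Step 1: We pass to the midpoint of $H_1$ and $H_2$. The function $\tau\mapsto-\log\delta(e^{\tau X}\zeta)$ is subharmonic on $\C$ by (iii). It depends only on $\operatorname{Re}\tau$ by (i), since $e^{itX}\in O(n,\R)$ for real $t$. So it is convex on $\R$. The values $\tau=0$ and $\tau=\frac12$ correspond to $H_1$ and $H_2$. Hence
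\begin{equation}\label{mid}
\delta(e^{X/4}\zeta)^2\geq\delta_{H_1}\delta_{H_2}.
\end{equation}
Put $B=e^{X/4}Ae^{-X/4}\in\m$. In an orthonormal eigenbasis of $X$, inequality (B) becomes
\begin{equation}\label{weights}
\dd y\geq\sum_{i,j}\mu_{ij}|B_{ij}|^2,\qquad\mu_{ij}=\mu_{ji}=e^{x_i}\,e^{(x_i-x_j)/2}\big(1-e^{-(x_i-x_j)}\big)^2 .
\end{equation}

\smallskip
Step 2: We choose a gap in the spectrum of $X$. Put $\theta_k=4^{k-n}$. We have $\sum_{k\leq n/2}\theta_k<1$ and $x_{\lfloor n/2\rfloor+1}\leq0$. So some $k\leq n/2$ satisfies $x_k-x_{k+1}\geq\theta_kx$. Take the first such $k$. Then
$$x_k\geq\Big(1-\sum_{j<k}\theta_j\Big)x\geq\Big(1-\frac{\theta_k}{3}\Big)x>0.$$
Since $\theta_k/6\geq\epsilon$, for $i\leq k<j$ we obtain
\begin{equation}\label{gap}
\mu_{ij}\geq e^{(1+\theta_k/6)x}\big(1-e^{-\theta_kx}\big)^2\geq e^{(1+\epsilon)x}\big(1-e^{-\epsilon x}\big)^2 .
\end{equation}

\smallskip
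Step 3: We bound from below the entries of $B$ across the gap. Let $P$ be the spectral projection of $X$ for $x_1,\dots,x_k$. Then $P^T$ is the spectral projection for $-x_1,\dots,-x_k$. Put $P_0=1-P-P^T$ and
$$\psi=PBP+P^TBP^T+P_0BP_0\in\m.$$
The first two blocks are transposes of each other, so they have a common eigenvalue. Hence $\psi$ has no cyclic vector. The blocks of $B$ between $P_0$ and $P^T$ are the transposes of those between $P$ and $P_0$. So (ii) and \eqref{mid} give
$$\delta_{H_1}\delta_{H_2}\leq|B-\psi|^2\leq2\sum_{i\leq k<j}\big(|B_{ij}|^2+|B_{ji}|^2\big).$$
Together with \eqref{weights} and \eqref{gap}, this yields
$$\dd y\geq\tfrac12\,\delta_{H_1}\delta_{H_2}\,e^{(1+\epsilon)x}\big(1-e^{-\epsilon x}\big)^2.$$
The function $e^{(1+\epsilon)x}(1-e^{-\epsilon x})^2$ is comparable to $x^2$ near $0$ and to $e^{(1+\epsilon)x}$ at infinity. So it is at least a constant times $(\cosh x-1)+(\cosh x-1)^{1+\epsilon}$, and the lemma follows.
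\end{proof}

The next lemma is a standard barrier argument of Keller--Osserman type.

\begin{lem}\label{decay}
Let $y\geq0$ be smooth on the ball of radius $R\geq2$ about $x$ in the hyperbolic plane, and suppose that $\dd y\geq c\,\hat g_0\,(y+y^{1+\epsilon})$ with $c>0$. Then $y(x)\leq Ce^{-aR}$, where $C,a>0$ depend only on $c$ and $\epsilon$.
\end{lem}
\begin{proof}
Take a point within distance $R-1$ of $x$ and place it at the origin of the unit disk. The disk $|z|\leq\frac13$ lies in the domain of $y$, and $\hat g_0\geq1$ on it. For $\Lambda=\Lambda(c,\epsilon)$ large, the function $b=\Lambda(\frac19-|z|^2)^{-2/\epsilon}$ satisfies $\dd b\leq c\,b^{1+\epsilon}$. So $y-b$ has no positive maximum. This gives $y\leq C_1(c,\epsilon)$ on the ball of radius $R-1$ about $x$.

Let $d$ be the distance to $x$, and put $a=\min(c,1)$. Then $\dd(\cosh d)^a\leq a\,\hat g_0(\cosh d)^a$. The maximum principle gives $y\leq C_1(\cosh d/\cosh(R-1))^a$ on the same ball.
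\end{proof}

Let $\Omega=\{|z|>1\}$. Its hyperbolic metric is given by
$$\hat g_\Omega=\frac{1}{2|z|^2\log^2|z|}.$$

\begin{lem}\label{yau}
Let $H$ be a complete real harmonic metric on the unit disk $\D$ or on $\C$. There is $c>0$ such that $\delta_H^2\geq c\,\hat g_0$ on $\D$ in the first case, and $\delta_H^2\geq c\,\hat g_\Omega$ on $\{|z|\geq2\}$ in the second.
\end{lem}
\begin{proof}
We first smooth $u=\log\delta_H^2$. Choose a smooth function $w$ with $3e^u<\dd w<4e^u$. By Proposition \ref{curv},
$$\liminf_{r\to0}\frac{\mathcal M_r(w-u)-(w-u)}{r^2}\geq e^u$$
at every point. So $w-u$ is continuous and strictly subharmonic. By Richberg's approximation theorem \cite[Chapter I, \S5.E]{Demailly}, there is a smooth subharmonic function $f$ with $|f-(w-u)|\leq1$. Then $\tilde u=w-f$ satisfies $|\tilde u-u|\leq1$ and $\dd\tilde u\leq4e\cdot e^{\tilde u}$. Thus $e^{\tilde u}|dz|^2$ is smooth and complete, and its curvature is bounded below.

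By Yau's Schwarz lemma \cite{Yau}, such a metric on a hyperbolic Riemann surface is at least a constant times the hyperbolic metric. This settles the case of $\D$.

In the case of $\C$, choose a cut-off function $\chi$ which equals $1$ near $|z|=1$ and vanishes for $|z|\geq2$. The metric $e^{\tilde u}(|z|^2-1)^{-2\chi}|dz|^2$ on $\Omega$ is complete, and its curvature is bounded below. Apply Yau's lemma on $\Omega$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{Main}
Let $\Sigma$ be a Riemann surface other than the sphere, and let $q$ be arbitrary. Then $(E,\phi(q))$ has at most one complete real harmonic metric. If $\Sigma$ is hyperbolic, such a metric exists, weakly dominates $\widetilde H$, and satisfies $\delta_H^2\geq\frac12\hat g_0$. If $\Sigma$ is covered by $\C$, such a metric exists provided that $\phi(q)$ has $n$ distinct eigenvalues at some point.
\end{thm}
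\begin{proof}
A metric is complete if and only if its pullback to the universal cover is complete. Once uniqueness is known on the cover, a complete solution there is invariant under deck transformations and descends. So we may assume that $\Sigma$ is $\D$ or $\C$.

\smallskip
Step 1: Uniqueness. Let $H_1,H_2$ be complete, and let $y$ be as in Lemma \ref{two}. On $\D$, Lemmas \ref{two} and \ref{yau} show that Lemma \ref{decay} applies on every ball, with a fixed constant $c$. So $y\equiv0$.

On $\C$, the same inequality holds with $\hat g_\Omega$ on $\{|z|\geq2\}$. The hyperbolic distance in $\Omega$ from $z$ to the circle of radius $2$ tends to infinity with $|z|$. Applying Lemma \ref{decay} on the universal cover of $\Omega$, we get $y(z)\to0$ as $|z|\to\infty$. Since $y$ is subharmonic and nonnegative, $y\equiv0$.

In both cases $H_1=H_2$.

\smallskip
Step 2: Existence on $\D$. For $\Lambda\geq1$, let $\widetilde H_\Lambda$ be the real diagonal metric with $|e_{l+1}|^2=r_l\Lambda\hat g_0|e_l|^2$. It weakly dominates $\widetilde H$. In the frame $e_l/|e_l|$, the pair
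$$\big((\Lambda\hat g_0)^{-1/2}\hat\phi,\ (\Lambda\hat g_0)^{(n-1)/4}e_1\big)$$
converges as $\Lambda\to\infty$, uniformly on compact sets, to a constant pair. The limit is the one given by $q=0$. By (i) and the continuity of $\delta$, the ratio $\delta^2_{\widetilde H_\Lambda}/(\Lambda\hat g_0)$ converges to a positive constant.

Let $U_j=\{|z|\leq1-1/j\}$, and choose $\Lambda_j$ so large that $\delta^2_{\widetilde H_{\Lambda_j}}\geq\frac12\hat g_0$ on $\partial U_j$. By (A), there is a real harmonic metric $H_j$ on $U_j$ with boundary values $\widetilde H_{\Lambda_j}$. It weakly dominates $\widetilde H$ by Lemma \ref{dom}, and it satisfies $\delta_{H_j}^2\geq\frac12\hat g_0$ by Lemma \ref{min}. By Lemma \ref{compact} and (D), a subsequence converges to a real harmonic metric $H$ on $\D$. Both inequalities pass to the limit. In particular $H$ is complete.

\smallskip
Step 3: Existence on $\C$. Let $H_R$ be the complete solution on $\{|z|<R\}$ given by Step 2. We first bound $H_R$ locally; a bound of this kind for real solutions is due to \cite{LM2}.

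The discriminant of $\hat\phi$ has discrete zeros, so there are arbitrarily large circles $|z|=r$ on which the eigenvalues are distinct. On such a circle the eigenprojections are polynomials in $\hat\phi$ with bounded coefficients. By (C), their $H_R$-norms are bounded independently of $R\geq r+1$. If $f_i$ is an eigenvector with $C(f_i,f_i)=1$, its eigenprojection is $f_if_i^T$, which has norm $|f_i|^2_{H_R}$ because $H_R$ is real. The $f_i$ form a basis, so $H_R$ is bounded on the circle. By (B), applied to $H_{r+1}$ and $H_R$, it is also bounded inside. By (D), a sequence $H_{R_j}$ with $R_j\to\infty$ converges to a real harmonic metric $H$ on $\C$.

By convergence, there is $\kappa\in(0,1]$ such that $\delta^2_{H_{R_j}}\geq\frac\kappa2\hat g_\Omega$ on $|z|=2$ for all large $j$. The same inequality holds near $|z|=R_j$, where $\delta_{H_{R_j}}$ tends to infinity. By Lemma \ref{min} it holds in between. Hence $\delta_H^2\geq\frac\kappa2\hat g_\Omega$ on $\{|z|\geq2\}$, and $H$ is complete.
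\end{proof}

\begin{proof}[Proof of Corollary \ref{exhaust}]
The hyperbolic metric of $U$ is at least $g_0$. So $\delta_H\delta_{H_U}\geq\frac12\hat g_0$ on $U$, and (1) follows from Lemmas \ref{two} and \ref{decay}, applied on the universal cover of $\Sigma$.

For (2), let $q^{(j)}\to q$. By Lemma \ref{compact} and (D), every subsequence of the complete solutions has a convergent subsequence. The limit satisfies $\delta^2\geq\frac12\hat g_0$, so it is the complete solution for $q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
On a closed surface the Higgs bundle is stable \cite{Hitchin}, so its harmonic metric of determinant one is the metric of Theorem \ref{Main}. Combine $\delta_H^2\geq\frac12\hat g_0$ with (ii) and Lemma \ref{simple}.
\end{proof}

\begin{rem}\label{known}
For $n=2$, Lemma \ref{simple} shows that completeness has its classical meaning. For bounded $q$, the complete solution is real and weakly dominates $\widetilde H$, so it is the solution of \cite{LM3}.

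For cyclic $q$, let $\omega=e^{2\pi i/n}$ and $\gamma=\operatorname{diag}(\omega^{l-\frac{n+1}{2}})$. This automorphism preserves $C$ and sends $(\hat\phi,e_1)$ to $(\omega\hat\phi,\omega^{-\frac{n-1}{2}}e_1)$. By (i) and uniqueness it preserves the complete solution, which is therefore diagonal. By Lemma \ref{simple}, all the metrics $s_k^2|dz|^2$ are complete. So this is the solution of \cite{LM1}.
\end{rem}

\section{Weak domination does not imply uniqueness}\label{example}
In the example below, a block of rank two degenerates at infinity. The filtration $F_k$ does not detect this, because the remaining eigenvalues are large compared with the hyperbolic metric.

\begin{thm}\label{Second}
For every $n\geq3$ there is a tuple $q$ on $\Omega=\{|z|>1\}$ which admits uncountably many real harmonic metrics weakly dominating $\widetilde H$. Pulling back to the universal cover gives the same statement on the disk.
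\end{thm}
\begin{proof}
Choose constants $\hat q_j$ such that the constant matrix $\hat\phi$ has one double eigenvalue $\lambda$ and $n-2$ simple eigenvalues. Its generalized eigenspaces are $C$-orthogonal. Since $\hat\phi$ has a cyclic vector, the generalized eigenspace of $\lambda$ has a basis $f_1$, $f_2=(\hat\phi-\lambda)f_1$. We may arrange that $C(f_1,f_1)=C(f_2,f_2)=0$ and $C(f_1,f_2)=1$. Complete it by eigenvectors $f_3,\dots,f_n$ with $C(f_i,f_i)=1$.

For $0<\alpha\leq1$ put
$$t_\alpha=\frac{\alpha}{2|z|\sinh(\alpha\log|z|)},\qquad\text{so that}\qquad\dd\log t_\alpha=t_\alpha^2 .$$
Let $G_\alpha$ be the metric for which the $f_i$ are orthogonal, with $|f_1|^2=t_\alpha^{-1}$, $|f_2|^2=t_\alpha$ and $|f_i|=1$ for $i\geq3$. It is real and harmonic. For large $|z|$ and $1\leq k\leq n-1$,
$$D_k(G_\alpha)=O(t_\alpha^{-1})=O(|z|^{1+\alpha}),\qquad D_k(\widetilde H)=\mathrm{const}\cdot(|z|\log|z|)^{k(n-k)}.$$
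Since $n\geq3$, we have $k(n-k)\geq2$. So $G_\alpha$ weakly dominates $\widetilde H$ for large $|z|$.

Solve the Dirichlet problem on $\{1+1/j\leq|z|\leq j\}$, with boundary values $\widetilde H$ on the inner circle and $G_\alpha$ on the outer circle. For large $j$, the solution $H_j$ is real and weakly dominates $\widetilde H$ by Lemma \ref{dom}. By Lemma \ref{compact} and (D), a subsequence converges to a weakly dominating real harmonic metric $H^\alpha$ on $\Omega$.

The function $\tr(G_\alpha^{-1}H_j)$ is subharmonic. It equals $n$ on $|z|=j$, and it is bounded on $|z|=2$ independently of $j$. So $\tr(G_\alpha^{-1}H^\alpha)$ is bounded on $\{|z|\geq2\}$. Both metrics have determinant one, so they are mutually bounded there. For $\alpha<\beta$ the ratio $t_\alpha/t_\beta$ is unbounded. Hence the metrics $H^\alpha$ are pairwise distinct.
\end{proof}

\section{Further questions}\label{question}
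Theorem \ref{main} leaves one case of existence open, namely a parabolic surface with a non-reduced spectral curve. Step 3 of its proof produces a complete solution as soon as the metrics $H_R$ stay locally bounded along a sequence. We expect that this can fail only when there is no solution at all.

\begin{conj}
If $(E,\phi(q))$ has a real harmonic metric on $\C$, then it has a complete one.
\end{conj}

The constant in $\delta_H^2\geq\frac12\hat g_0$ is attained for $n=2$ and $q=0$. We do not know the best constant for $n\geq3$, nor whether it is attained at $q=0$.

Finally, the variety $Z$ has an analogue for every split real group: the product of the complexified maximal compact subgroup with a Kostant slice. The proof of Proposition \ref{curv} uses little beyond the fact that $Z$ is Stein and is spread equivariantly over $\m$. It is therefore natural to expect Theorem \ref{main} for the Hitchin section of every split group.

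\end{document}
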